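# A Sharp Threshold for Supremum-Norm Optimality of Bayesian CART

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the supremum-norm behaviour of one-dimensional Bayesian CART with uniformly drawn split points and no constraint on the shape of the tree. Suppose that a node of depth $l$ is split with probability $p_0(1+l)^{-b}\Gamma^{-l}$. We prove that the posterior contracts over $\alpha$-Hölder balls at the exact minimax rate $(\log n/n)^{\alpha/(2\alpha+1)}$ if and only if $\alpha+\log_2\Gamma>1$. Exact adaptation to all $\alpha\in(0,1]$ therefore holds precisely when $\Gamma\ge2$. Compared with the theorem of Castillo and Ročková, this removes the extra logarithmic factor and the restriction on split points, and identifies the best constant in the condition on $\Gamma$. Below the threshold we find the exponent of the rate. With the polynomial split probabilities of the original method, the posterior error can diverge when $\alpha<1/2$. Above the threshold, the ordinary supremum-norm credible band, inflated by a constant, is honest and has width of optimal order under self-similarity.

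## 1. Introduction

Bayesian CART [4, 6] draws a step function by growing a random binary partition and attaching a random height to each cell. It is also the building block of BART [5]. Its posterior is known to be nearly minimax in quadratic loss for suitable priors [11, 12]. Confidence bands, however, require control of the supremum norm. For this loss the minimax rate over $\alpha$-Hölder balls is [14]
$$\varepsilon_n=\varepsilon_n(\alpha)=(\log n/n)^{\alpha/(2\alpha+1)}.$$

The first supremum-norm results for Bayesian CART are due to Castillo and Ročková [2]. Their main theorem concerns trees that split at midpoints, with probability $\Gamma^{-l}$ at depth $l$, where $\Gamma>2e^3$. It gives the rate $(\log n)^{\alpha/(2\alpha+1)}\varepsilon_n$, and they show that the extra factor is a real feature of their tree-shaped wavelet prior. For random split points they obtain $(\log n)^{5/2}\varepsilon_n$, with split probabilities $\Gamma^{-l^4}$ and a balancing condition on the cells. They ask whether that condition can be weakened.

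A logarithmic loss is also present in the later results for optional Pólya trees [1] and for spatial adaptation of dyadic Bayesian CART [10]. Exact rates are available for other priors, notably spike-and-slab priors [7] and the repulsive partition priors of Ročková and Rousseau [10], which penalize irregular partitions by design. For greedy CART, very small cells can prevent polynomial uniform rates [3], while stopping on impurity decrease gives near-minimax rates under a structural assumption [16].

We consider the prior of Chipman, George and McCulloch [4] with unrestricted uniform splits, and obtain three results.

- The rate $\varepsilon_n$ is attained adaptively when $\alpha+\log_2\Gamma>1$ (Theorem 1). No balancing, depth truncation or minimal leaf size is needed.
- The condition is necessary, including in the case of equality. When it fails, we determine the exponent of the rate (Theorem 2).
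- When it holds, a constant multiple of the posterior quantile band is an adaptive honest confidence band (Theorem 3).

We work in the Gaussian white noise model
$$dX(t)=f_0(t)\,dt+n^{-1/2}dW(t),\qquad t\in[0,1],$$
with candidate split points $i/n$. For step functions on this grid, the likelihood depends only on the variables $Y_i=n\{X(i/n)-X((i-1)/n)\}$. These satisfy
$$Y_i=\mu_i+\xi_i,\qquad \xi_i\overset{iid}{\sim}\mathcal N(0,1),\qquad 1\le i\le n,\tag{1}$$
where $\mu_i$ is the mean of $f_0$ over $((i-1)/n,i/n]$.

Section 2 describes the prior, Section 3 states the results, and Section 4 discusses them. The proofs are in Sections 5–7.

*Notation.* We write $L=\log n$ and $x_+=\max(x,0)$. For integers $s<t$, the interval $(s,t]$ is the set $\{s+1,\dots,t\}$. For a vector $v$ and an interval $J$ of size $|J|$, we write $\bar v_J$ for the average over $J$ and $\|v\|_J^2=\sum_{i\in J}v_i^2$. A step function $f$ is identified with its vector of values $(f_i)$. The law of $Y$ with mean $f$ is $P_f$, and $P_0,E_0$ refer to the truth. The Hölder ball is
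$$\mathcal H^\alpha_M=\{f:\ \|f\|_\infty\le M,\ |f(x)-f(y)|\le M|x-y|^\alpha\text{ for all }x,y\}.$$

## 2. Trees with Free Splits

### 2.1. The prior

The nodes of a tree $T$ are intervals. The root is $(0,n]$ and has depth $0$. A node of size one is a leaf. Any other node $(s,t]$ of depth $l$ is split with probability
$$p_l=p_0(1+l)^{-b}\,\Gamma^{-l},\tag{2}$$
and is a leaf otherwise. A split draws a *knot* $u$ uniformly from $\{s+1,\dots,t-1\}$ and creates the children $(s,u]$ and $(u,t]$. The parameters are fixed, with
$$0<p_0\le1,\qquad b\ge0,\qquad \Gamma\ge1,\qquad (b,\Gamma)\ne(0,1).$$
We put $\gamma=\log_2\Gamma$. The choice $\Gamma=1$ is that of [4, 5]. The choice $p_l=\Gamma^{-l}$ was proposed in [11] and is the one used in [2].

Given $T$, the function $f$ equals $\theta_I$ on each leaf $I$, where the $\theta_I$ are independent $\mathcal N(0,\sigma^2)$. We allow $\sigma_0^2\le\sigma^2\le n$ for a fixed $\sigma_0>0$. This covers a fixed variance as well as $\sigma^2=n$, which corresponds to the $g$-prior of [2]. We call the pair $(T,f)$ a configuration and denote its prior law by $\Pi$.

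### 2.2. A product formula

Let $d(J)$ be the depth of a node $J$, let $d(u)$ be the depth of the node split at $u$, and let $d(T)$ be the largest depth in $T$. Define
$$r_0=p_0(1-p_1)^2,\qquad r_l=\frac{p_l(1-p_{l+1})^2}{1-p_l}\quad(l\ge1).$$
Every tree with at least one split has probability
$$\Pi(T)=\prod_{J\text{ internal}}\frac{r_{d(J)}}{|J|-1}\ \prod_{I\text{ leaf},\ |I|=1}\frac1{1-p_{d(I)}}.\tag{3}$$
The sequence $\lambda_l=\log(p_l/p_{l+1})$ is positive and nonincreasing, and $p_l-p_{l+1}\le p_l\lambda_l$. Since $p_l\to0$, it follows that
$$r_l\asymp p_l,\qquad 0\le\log\frac{1-p_{l+1}}{1-p_l}=o(\lambda_l),\qquad \log\frac{r_l}{r_{l+1}}=(1+o(1))\lambda_l.\tag{4}$$

## 3. Inference with Bayesian CART

### 3.1. Posterior supremum-norm convergence

**Theorem 1.** *Let $M>0$, and let $\alpha_1\in(0,1]$ satisfy $\alpha_1+\gamma>1$. There is a constant $C$ such that*
$$\sup_{\alpha\in[\alpha_1,1]}\ \sup_{f_0\in\mathcal H^\alpha_M}E_0\,\Pi\big[\|f-f_0\|_\infty>C\varepsilon_n(\alpha)\mid Y\big]\to0 .$$
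*In particular, if $\Gamma\ge2$, the posterior attains the minimax rate for every $\alpha\in(0,1]$.*

The classes in [2, Theorem 1] consist of continuous functions with a bound on their Haar coefficients. That bound controls the oscillation on closed dyadic intervals, so each such class lies in some $\mathcal H^\alpha_{M'}$ and is covered here.

### 3.2. Lower bounds: the threshold is sharp

**Theorem 2.** *Let $\sigma$ be fixed, $M>0$, $\alpha>0$ and $\alpha+\gamma\le1$. Put*
$$\beta=\frac{2\alpha+\gamma-1}{2\alpha+1}.$$
*For arbitrary $\eta>0$ and suitable constants $c,C>0$, define two rates as follows.*

| Regime | $\underline\zeta_n$ | $\overline\zeta_n$ |
|---|---|---|
| (i) $\alpha+\gamma=1$ | $(\log n)^{1/11}\varepsilon_n$ | $n^{\eta}\varepsilon_n$ |
| (ii) $\alpha+\gamma<1\le2\alpha+\gamma$ | $n^{-\beta-\eta}$ | $n^{-\beta+\eta}$ |
| (iii) $2\alpha+\gamma<1$ | $c\sqrt{\log n}$ | $C\sqrt{\log n}$ |

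*Then*
$$\sup_{f_0\in\mathcal H^\alpha_M}E_0\Pi\big[\|f-f_0\|_\infty>\overline\zeta_n\mid Y\big]\to0,\qquad \inf_{f_0\in\mathcal H^\alpha_M}E_0\Pi\big[\|f-f_0\|_\infty\le\underline\zeta_n\mid Y\big]\to0 .$$
*In regimes (ii) and (iii), the lower bound holds for a function $f_0$ that does not depend on $n$.*

Since $\beta<\alpha/(2\alpha+1)$ when $\alpha+\gamma<1$, the two theorems give the following characterization.

**Corollary 1.** *For fixed $\sigma$, the posterior attains the minimax supremum-norm rate over $\mathcal H^\alpha_M$ if and only if $\alpha+\log_2\Gamma>1$. It does so for all $\alpha\in(0,1]$ if and only if $\Gamma\ge2$.*

Consider for instance $p_l=0.95(1+l)^{-2}$. The rate is $n^{-(2\alpha-1)/(2\alpha+1)+o(1)}$ for $\alpha\ge1/2$, so its exponent is optimal only at $\alpha=1$. For each $\alpha<1/2$, the posterior is inconsistent in supremum norm at some $\alpha$-Hölder function.

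A heuristic count explains the threshold. Ignoring logarithms, a rough signal requires $K=n^{1/(2\alpha+1)}$ leaves of size $H=K^{2\alpha}$, at depth about $\log_2K$. Cutting a cell of size at most $x$ from the end of one of them has prior odds $K^{-\gamma}x/H$, and a Bayes factor of order $x^{-1/2}$. One therefore expects $K^{1-\gamma}\sqrt x/H$ such cells, each with error $x^{-1/2}$. At $x\asymp H$ this number is $K^{1-\gamma-\alpha}$.

### 3.3. Adaptive honest confidence bands

Let $\hat f$ be the pointwise posterior median. For fixed $\kappa\in(0,1)$, let $R_n$ be the posterior $(1-\kappa)$-quantile of $\|f-\hat f\|_\infty$, and set
$$\mathcal C_n(v)=\{f:\ \|f-\hat f\|_\infty\le vR_n\}.$$

We use the self-similarity condition of [2, 9]. Let $f^{(j)}$ be obtained by averaging $f$ over the dyadic intervals of length $2^{-j}$. For fixed $\epsilon_0>0$ and $j_0$, let $\mathcal H^\alpha_{SS}$ be the set of $f\in\mathcal H^\alpha_M$ such that $\|f-f^{(j)}\|_\infty\ge\epsilon_02^{-j\alpha}$ for all $j\ge j_0$.

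**Theorem 3.** *Under the assumptions of Theorem 1, there are constants $c,C,v_0>0$ such that, uniformly over $\alpha\in[\alpha_1,1]$ and $f_0\in\mathcal H^\alpha_{SS}$,*
$$P_0\big(c\,\varepsilon_n(\alpha)\le R_n\le C\varepsilon_n(\alpha)\big)\to1,\qquad P_0\big(f_0\in\mathcal C_n(v_0)\big)\to1 .$$

For comparison, the band in [2, Theorem 3] has diameter $O_P(v_n\varepsilon_n)$ with $v_n\gg\sqrt{\log n}$. The validity of quantile bands such as $\mathcal C_n$ is left open there. Inflated credible balls in $L^2$ were studied in [15].

### 3.4. Nonparametric regression

The proofs use the data only through (1). All three theorems therefore hold, with the same proofs, in the regression model $Y_i=f_0(i/n)+\xi_i$.

## 4. Discussion

With midpoint splits, an isolated feature can be reached only through a branch of about $\log n$ nodes, and this causes the logarithmic loss in [2]. With free splits, two cuts suffice. The price is that very short leaves become possible. Our results show that the depth penalty decides whether they appear. In quadratic loss, exponential split probabilities were introduced as a sufficient condition [11]. In supremum norm, within the family (2) and for fixed $\sigma$, they are necessary for minimaxity.

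The results concern a single tree, one covariate and a known noise level. In regimes (i) and (ii) the rate is determined only up to a factor $n^{o(1)}$. The constant $v_0$ depends on the constants defining the self-similar class. If these are unknown, $v_0$ can be replaced by any sequence tending to infinity.

## 5. Proof of Theorem 1

Sections 5.1 and 5.2 exclude deep trees and leaves that miss signal. As in [2], we do this by comparing a tree with modified trees. The main work is to exclude short leaves, which occupies Sections 5.3–5.5.

Until Section 5.6, $\mu$ is any vector with $\max_i|\mu_i|\le M$. Constants may depend on $M$ and on the fixed prior parameters, and $n$ is large. We write $\Pi[F\mid Y]$ for the posterior expectation of $F$.

For an interval $V$, let $\mathcal A_V$ be the event that $|\bar Y_J-\bar\mu_J|\le5\sqrt{L/|J|}$ for all intervals $J\subset V$. Let $\mathcal A$ be the event that $\mathcal A_{(0,n]}$ holds and that, for all intervals $J$,
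$$\Big|\sum_{i\in J}(\mu_i-\bar\mu_J)\xi_i\Big|\le5\sqrt L\,\|\mu-\bar\mu_J\|_J .$$
A union bound gives $P_0(\mathcal A^c)\le n^{-10}$.

The posterior weight of $T$ is proportional to $\Pi(T)\prod_{I\text{ leaf}}m(I)$, where
$$m(I)=(1+\sigma^2|I|)^{-1/2}\exp\Big\{\frac{|I|\bar Y_I^2}{2}-\frac{|I|\bar Y_I^2}{2(1+\sigma^2|I|)}\Big\}.\tag{5}$$

*A convention when $p_0=1$.* In this case the tree without splits has prior mass zero, and we give it mass $1/(\sigma\sqrt n)$ instead. By (5), on $\mathcal A$, its posterior weight is then at most a constant times the total weight of the trees whose only knot lies in $[n/3,2n/3]$. Hence, on $\mathcal A$, the original posterior is bounded by a constant times the modified one. All our arguments show that certain sets have small posterior mass, so we may work with the modified posterior throughout. For every $p_0$, the tree without splits now has mass at least $1/(\sigma\sqrt n)$.

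### 5.1. Posterior probability of deep trees

The likelihood depends on $T$ only through its set of knots $S$. Given $S$, the prior and posterior laws of $T$ therefore agree. The next proof uses rotations similar to those of splay trees [13].

**Lemma 1.** *There is $C_1$ such that, with $D=\lceil C_1L\rceil$, we have $\Pi[d(T)>D\mid S]\le n^{-10}$ for every $S$.*

*Proof.* Fix a small $\epsilon\le1/100$. Let $d(T)=d>D$, and let $J_0\supset\dots\supset J_d$ be the path to the leftmost deepest leaf. Write $k(J)$ for the number of leaves under $J$.

There are at least $d/7$ multiples of three in $[d/2,d-3]$. Call such a level $l$ *flat* if
$$|J_{l+3}|\ge(1-\epsilon)|J_l|\quad\text{and}\quad k(J_{l+3})\ge(1-\epsilon)k(J_l).$$
Since $1\le|J|k(J)\le n^2$, at most $2L/\epsilon$ of these levels are not flat. For large $C_1$ we can thus select $q=\lceil d/8\rceil$ flat levels.

At a flat level, $J_l$ is the union of $J_{l+3}$ and three side nodes. Two of the side nodes are adjacent and lie on the same side of $J_{l+3}$. Reorder the three splits so that these two become siblings and $J_{l+3}$ has depth $l+2$. Do this at all selected levels, starting from the deepest. The set $S$ is unchanged.

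Consider the effect of one such move on (3). The three old internal nodes have sizes comparable to $|J_l|$. The three new ones have size at most $|J_l|$, and one has size at most $\epsilon|J_l|$. The product of their factors is therefore multiplied by at least $c/\epsilon$, with $c$ independent of $\epsilon$.

All other affected nodes have depths $j\in[d/2,d+2]$, and in this range $\lambda\le\lambda_j\le3\lambda$ with $\lambda=\lambda_{d+2}$. The subtree at $J_{l+3}$ moves up by one level and has at least $k(J_l)/2$ internal nodes. By (4), it gains a factor of at least $e^{\lambda k(J_l)/4}$. The side subtrees have at most $2\epsilon k(J_l)$ nodes, each moving by at most two levels. They lose a factor of at most $e^{24\epsilon\lambda k(J_l)}$, which is smaller than the gain.

The final tree $T'$ thus satisfies $\Pi(T')\ge(c/\epsilon)^q\Pi(T)$. We can recover $T$ from $T'$, the leaf $J_d$, the selected levels, and the old and new arrangement of four nodes at each of these levels. So
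$$\Pi[d(T)=d\mid S]\le n\,2^d(25\epsilon/c)^q\le ne^{-d}$$
if $\epsilon$ is small enough. Summing over $d>D$ proves the lemma. ∎

### 5.2. Posterior probability of missing signal

**Lemma 2.** *There is $C_2$ such that, on $\mathcal A$, the following holds with posterior probability at least $1-3n^{-10}$: $d(T)\le D$, and*
$$|\theta_I-\bar\mu_J|\le C_2\sqrt{L/|J|}\quad\text{for every leaf }I\text{ and every interval }J\subset I.\tag{6}$$

*Proof.* On $\mathcal A$ we have $\bar Y_I^2=O(L)$, so $\log m(I)=|I|\bar Y_I^2/2+O(L)$.

Suppose that $d(T)\le D$ and that $|J|(\bar Y_J-\bar Y_I)^2>C'L$ for some interval $J$ in a leaf $I$. Isolate $J$ by at most two further splits. Since $p_{D+1}\ge n^{-O(1)}$, the prior is multiplied by at least $n^{-O(1)}$. The marginal likelihood is multiplied by at least $n^{C'/2-O(1)}$. The old tree is determined by the new one and $I$, so the map is at most $n^2$-to-one. For large $C'$, such trees have posterior mass at most $n^{-10}$.

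Given $T$ and $Y$, the height $\theta_I$ is Gaussian with variance at most $1/|I|$. Its mean is within $O(\sqrt L/|I|)$ of $\bar Y_I$. A union bound over the leaves, the definition of $\mathcal A$ and Lemma 1 complete the proof. ∎

### 5.3. Removing a run of cells

Fix $c_0>0$ and an integer $H$ with $n^{c_0}\le H\le n^{1-c_0}$, and put $K=n/H$. Constants may now also depend on $c_0$. Let $N_x(W)$ be the number of leaves of size at most $x$ contained in $W$, and let $N_x=N_x((0,n])$.

Let $\Pi_{A,l}$ be the prior law of the subtree and heights grown from a node $A$ of depth $l$.

**Lemma 3.** *Uniformly over $l\ge1$, $x\ge1$ and intervals $A$ of size $a$,*
$$\int P_f(\mathcal A_A)\,d\Pi_{A,l}\le\frac{C\sqrt L}{\sigma\sqrt a},\qquad\int N_x(A)P_f(\mathcal A_A)\,d\Pi_{A,l}\le\frac{n^{o(1)}\sqrt x}{\sigma a}.$$

*Proof.* Fix the subtree and integrate over the heights. For any leaf $I$, the variable $\bar Y_I$ is then Gaussian with variance at least $\sigma^2$. Hence $\mathcal A_A$ has probability at most $4\sigma^{-1}\sqrt{L/|I|}$.

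A subtree with $k$ leaves has a leaf of size at least $a/k$. The expected value of $k$ is at most $\sum_{j\ge0}2^jp_1\cdots p_j<\infty$. This gives the first bound.

For $y<a$, the expected number of nodes of size $y$ lying $j$ generations below $A$ is at most
$$2^jp_1\cdots p_j\sum_{a=y_0>\dots>y_j=y}\ \prod_{i<j}\frac1{y_i-1}\ \le\ \frac{2^jp_1\cdots p_j}{a-1}\,\frac{(1+L)^{j-1}}{(j-1)!}.$$
For every $\epsilon>0$ we have $2^jp_1\cdots p_j\le C_\epsilon\epsilon^j$, so the sum over $j$ is at most $n^{o(1)}/a$. Multiply by $4\sigma^{-1}\sqrt{L/y}$ and sum over $y\le x$. The node $A$ itself contributes only if $a\le x$, and then $a^{-1/2}\le\sqrt x/a$. ∎

Call an internal node *major* if its size exceeds $H/L$, and call its knot major too. The major knots divide $(0,n]$ into *pieces*. Each piece is a node of $T$, and it is either a leaf or has size at most $H/L$. Let $k^*(T)$ be the largest number of major knots in a set of diameter at most $H$.

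A *run* is a union $W$ of $k\ge1$ consecutive pieces $A_i=(s_{i-1},s_i]$, such that $|W|\le H$ and the one or two pieces adjacent to $W$ are leaves. We call these leaves the *flanks*. Note that $k\le k^*(T)$. The *top* of the run is the point $u$ of least depth among $s_0,\dots,s_k$, where $0$ and $n$ are given depth $-1$. It is unique, because two knots of equal depth are separated by a knot of smaller depth.

We *collapse* a run in two steps.

1. Make each $A_i$ a leaf. Call the resulting tree $T^\circ$.
2. In the endpoints of all nodes of $T^\circ$, replace each of $s_0,\dots,s_k$ by $u$, and discard empty nodes. A node split at some $s_i\ne u$ lies on one side of $u$, so one of its children becomes empty. We identify such a node with its other child.

The result is a tree $T^-$ in which the flanks have absorbed $W$. All remaining leaves keep their heights. This defines a function $f^-$, which equals $f$ outside $W$.

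Finally, set $\omega_u(T)=p_{d(u)}$ if $u$ is a knot of $T$, set $\omega_u(T)=1+H/\sqrt n$ if $u\in\{0,n\}$, and set $\omega_u(T)=0$ otherwise.

**Lemma 4.** *Let $1\le k\le k'$, let $u\in\{0,\dots,n\}$, and let $\Psi\ge0$ be a measurable function of the configuration. Then*
$$\int_{d(T)\le D,\ k^*(T)\le k'}\ \sum_WP_f(\mathcal A_W)\,\Psi(T^-,f^-)\,d\Pi\ \le\ L^{Ck'}H^{-k/2}\int\omega_u\Psi\,d\Pi ,$$
*where the sum is over runs with $k$ pieces and top $u$. If each summand is multiplied by $N_x(W)$, the bound holds with an additional factor $n^{o(1)}\sqrt{x/H}$.*

*Proof.* By the branching property, the prior weight of $T$ is at most $(1-p_1)^{-k}\Pi(T^\circ)$ times the product of the probabilities of the subtrees at the $A_i$. We compare $\Pi(T^\circ)$ with $\Pi(T^-)$ by means of (3).

*Deleted knots.* Each of the $k$ deleted knots $s_i$ is major, so it contributes at most $CLp_{d(s_i)}/H$. If $u$ is a knot, then $p_{d(s_i)}\le p_{d(u)}$, and $u$ has the same depth in both trees. Singletons among the $A_i$ and the flanks contribute at most $C^{k+2}$.

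*Depths.* No surviving node moves down, so the remaining singleton factors do not decrease. By (4), $r_l$ is nonincreasing from some fixed $l_0$ onwards. Fewer than $2^{l_0}$ nodes of $T^-$ have depth less than $l_0$. The changes of depth therefore cost at most a constant factor in total.

*Sizes.* A surviving internal node changes only if it is an ancestor of a flank, and then it grows by at most $H$. The $j$-th ancestor $J$ of a flank is major and contains at least $j$ major knots. Hence
$$|J|-1\ge\max\big\{H/(2L),\ H\lfloor(j-1)/k'\rfloor\big\}.$$
For each flank, the changes of size thus cost at most
$$(1+2L)^{k'}\prod_{i=1}^D(1+1/i)^{k'}\le L^{Ck'}.$$

If $T^-$ has a split, these bounds give
$$\Pi(T^\circ)\le L^{Ck'}H^{-k}\,\omega_u(T^-)\,\Pi(T^-).\tag{7}$$
If $T^-$ has no split, then $u\in\{0,n\}$ and the knot of the root is among those deleted. It contributes $C/n$ in place of $CL/H$. Since $\Pi(T^-)\ge1/(\sigma\sqrt n)$, inequality (7) then holds with $\sigma H/\sqrt n$ in place of $\omega_u$.

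It remains to sum over preimages. The tree $T^\circ$ is determined by $T^-$ and the positions and depths of the deleted knots. Indeed, starting from the root, a node of depth $l$ is split at a deleted knot of depth $l$ if it contains one in its interior. Otherwise it is split, or not, in the same way as its image in $T^-$.

There are at most $D^k$ choices for the depths. The positions are determined by the index of $u$ among $s_0,\dots,s_k$ and by the sizes $|A_i|\le H$. We have $P_f(\mathcal A_W)\le\prod_iP_f(\mathcal A_{A_i})$. By Lemma 3, integrating over the subtree of one piece and summing over its size gives at most $C\sqrt{HL}/\sigma$. Together with (7), this proves the first claim.

For the second, write $N_x(W)=\sum_iN_x(A_i)$. In each term, one factor $C\sqrt{HL}/\sigma$ is replaced by $n^{o(1)}\sqrt x/\sigma$. ∎

### 5.4. Posterior probability of crowded knots

From now on we assume that, for some $\delta\in(0,1]$,
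$$\|\mu-\bar\mu_V\|_V^2\le\delta L\quad\text{for all intervals }V\text{ with }|V|\le H.\tag{8}$$

For a set of indices $V$, let
$$\Lambda_V(f)=\exp\Big\{\sum_{i\in V}(f_i-\mu_i)\xi_i-\tfrac12\|f-\mu\|_V^2\Big\}$$
be the likelihood ratio of the observations in $V$.

Let $V$ be an interval with $|V|\le H$, and let $\sqrt\delta\le z\le1$. Define $G_V=G_V(z)$ as the set of configurations for which $V$ meets at most two leaves and
$$\max_{i\in V}|f_i-\bar\mu_V|\le z\sqrt{L/|V|}.$$
On $\mathcal A$, for configurations in $G_V$,
$$|\log\Lambda_V(f)|\le(5\sqrt2z+5z+2z^2)L\le15zL.\tag{9}$$

The quantity $Z_V=\int_{G_V}\Lambda_{V^c}\,d\Pi$ does not depend on the observations in $V$. By (9), the denominator of the posterior is at least $n^{-15z}Z_V$ on $\mathcal A$. We bound $1_{\mathcal A}$ by $1_{\mathcal A_V}$ and integrate out the observations in $V$, a change of measure in the spirit of [7]. For any function $F\ge0$ of the configuration, this gives
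$$E_0\big[1_{\mathcal A}\,\Pi[F\mid Y]\big]\le n^{15z}\,E_0\Big[\frac1{Z_V}\int F\,P_f(\mathcal A_V)\,\Lambda_{V^c}(f)\,d\Pi\Big].\tag{10}$$

**Lemma 5.** *There is an integer $k_0$, not depending on $\delta$, such that*
$$E_0\Pi[d(T)\le D,\ k^*(T)>k_0\mid Y]\le2n^{-10}.$$

*Proof.* Fix $j\ge4$ and $V=(s,t]$ with $|V|\le H$. Let $\mathcal B$ be the set of configurations such that $d(T)\le D$, $k^*(T)=j$, and $[s,t]$ contains exactly $j$ major knots, including $s$ and $t$. On $\mathcal B$, the interval $V$ consists of $j-1$ pieces. Let $W$ be the union of all but the first and the last.

Apply (10) with $z=1$ and $F=1_{\mathcal B}$, and bound $P_f(\mathcal A_V)$ by $P_f(\mathcal A_W)$. The product $P_f(\mathcal A_W)\Lambda_{V^c}(f)$ does not depend on the subtrees or heights in the two end pieces.

Given the rest of the configuration, both end pieces are leaves with heights within $1/n$ of $\bar\mu_V$ with prior probability at least $n^{-C}$. Turning them into leaves keeps the configuration in $\mathcal B$. At the cost of a factor $n^C$, we may therefore restrict the integral to this case.

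Then $W$ is a run. Its collapse lies in $G_V$ and agrees with $f$ outside $V$. Apply Lemma 4 with $k=j-3$, $k'=j$ and $\Psi=1_{G_V}\Lambda_{V^c}$, and sum over the top, which is a knot. We obtain
$$E_0\big[1_{\mathcal A}\Pi[\mathcal B\mid Y]\big]\le n^CL^{Cj}H^{-(j-3)/2}.$$
Now sum over $V$ and over $j>k_0$, and use $H\ge n^{c_0}$. ∎

Let $\mathcal E$ be the set of configurations satisfying $d(T)\le D$, $k^*(T)\le k_0$ and (6). By Lemmas 2 and 5,
$$E_0\Pi[\mathcal E^c\mid Y]\le6n^{-10}.\tag{11}$$

### 5.5. The number of short leaves

**Proposition 1.** *For every $\eta>0$ there are constants $\delta,\rho\in(0,1)$ such that, under (8),*
$$B(x):=E_0\Pi[N_x\mid Y]\le n^\eta\sqrt x\,\Big(\frac{K^{(1-\gamma)_+}}H+\frac1{\sqrt n}\Big)\qquad\text{for }1\le x\le\rho H.$$

*Proof.* Put $\Sigma=K^{(1-\gamma)_+}+H/\sqrt n$. We first show that there is $C_3\ge1$, not depending on $\delta$, with the following property. If $\delta$ is small and $z=C_3\sqrt\delta$, then for every fixed $\rho\in(0,1]$,
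$$B(x)\le n^{45z+o(1)}\frac{\sqrt x}H\big\{\Sigma+B(\rho H)\big\}\qquad\text{for }1\le x\le\delta^{k_0+2}\rho H.\tag{12}$$
We assume that $2(k_0+2)\delta\le1$ and set $\ell_j=\lfloor\delta^j\rho H\rfloor$.

*Step 1: a gap in the sizes.* Consider a configuration in $\mathcal E$ and a leaf of size at most $x$. The piece containing this leaf has size at most $\max(x,H/L)$, hence at most $\ell_{k_0+2}$. For $1\le j\le k_0+2$, let $W_j$ be the maximal union of consecutive pieces of size at most $\ell_j$ that contains the leaf.

The set $W_1$ has at most $k_0+1$ pieces. Otherwise $k_0+1$ major knots would lie within distance $k_0\ell_1\le H$. The sets $W_j$ are nonempty and decreasing, so $W_j=W_{j+1}$ for some $j\le k_0+1$. Call this set $W$. It has size at most $(k_0+1)\ell_{j+1}$. The adjacent pieces have size greater than $\ell_j>H/L$, so they are leaves and $W$ is a run.

Divide $(0,n]$ into consecutive blocks of size $\ell_{j+1}$, the last possibly shorter. A *window of order $j$* is a union of at most $k_0+2$ consecutive blocks. The blocks meeting $W$ form such a window $V$, and $V\setminus W$ lies in the flanks.

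Below, $V$ ranges over the windows of all orders $1\le j\le k_0+1$, each labelled by its order. This family is deterministic and has $O(K)$ members. Any interval of size at most $H$ meets or touches $O(1)$ of them. We have shown that
$$1_{\mathcal E}N_x\le\sum_VF_V,\qquad F_V=1_{\mathcal E}\sum_WN_x(W).$$
Here, for $V$ of order $j$, the inner sum is over runs $W\subset V$ whose flanks have size greater than $\ell_j$ and cover $V\setminus W$.

*Step 2: long leaves have accurate heights.* Let $V$ have order $j$, so that $|V|\le2(k_0+2)\delta\ell_j\le\ell_j$. Let $I$ be a leaf of size greater than $\ell_j$ that meets or is adjacent to $V$. Choose an interval $J\subset I$ of size $\ell_j$ such that $U=J\cup V$ is an interval. By (6), and by (8) applied to $U$, we have on $\mathcal E$
$$\begin{aligned}|\theta_I-\bar\mu_V|&\le|\theta_I-\bar\mu_J|+|\bar\mu_J-\bar\mu_U|+|\bar\mu_U-\bar\mu_V|\\&\le(C_2+1)\sqrt{L/\ell_j}+\sqrt{\delta L/|V|}\ \le\ C_3\sqrt{\delta L/|V|}.\end{aligned}$$
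This defines $C_3$, which depends only on $C_2$ and $k_0$. We take $\delta$ small enough that $z\le1$. There are two consequences.

(a) Collapsing a run counted by $F_V$ gives a configuration in $G_V$ that agrees with $f$ outside $V$.

(b) On $\mathcal E$, if $V$ meets no leaf of size at most $\rho H$, the configuration is in $G_V$. Hence $\sum_V1_{G_V^c}\le CN_{\rho H}$ on $\mathcal E$.

*Step 3: summing over windows.* For $V=(s,t]$, put $\Omega_V=\sum_{u\in[s,t]\setminus\{0,n\}}\omega_u$. Then $\Omega_V\le3$ on $G_V$. Define
$$\mathcal Q_V=\frac1{Z_V}\int_{G_V}\Omega_V\Lambda_{V^c}\,d\Pi\ \le\ 3 .$$
Apply (10) to $F_V$. Then use (a) and the second part of Lemma 4, with $k'=k_0$ and $\Psi=1_{G_V}\Lambda_{V^c}$. Summing over $k\le k_0$, over $u\in[s,t]$ and over $V$ gives
$$B(x)\le Cn^{-9}+n^{15z+o(1)}\frac{\sqrt x}H\Big\{1+\frac H{\sqrt n}+\sum_VE_0\mathcal Q_V\Big\}.\tag{13}$$
The term $1+H/\sqrt n$ comes from the $O(1)$ windows touching $0$ or $n$.

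On $\mathcal A$, inequality (9) lets us put back the observations in $V$:
$$\mathcal Q_V\le n^{30z}\,\Pi[\Omega_V\mid G_V,Y]\le n^{30z}\big\{\Pi[\Omega_V1_{G_V}\mid Y]+3\,\Pi[G_V^c\mid Y]\big\}.$$
For any configuration, $\sum_V\Omega_V1_{G_V}$ involves $O(K)$ knots, each counted $O(1)$ times. At most $2^l$ knots have depth $l$, and $p_l\le2^{-\gamma l}$. Therefore
$$\sum_V\Omega_V1_{G_V}\le C\sum_{l\le\log_2K}2^{(1-\gamma)l}+CK^{1-\gamma}\le CLK^{(1-\gamma)_+}.$$
By (b) and (11), $\sum_VE_0\Pi[G_V^c\mid Y]\le CB(\rho H)+o(1)$. Inserting these bounds in (13) proves (12).

*Step 4: iteration.* Choose $\delta$ so that $90z\le\min(\eta,c_0/4)$, and put $\rho_i=\delta^{i(k_0+2)}$. By (12),
$$B(\rho_{i+1}H)\le H^{-1/4}\{\Sigma+B(\rho_iH)\}.$$
Since $B(H)\le n$ and $\Sigma\ge1$, we get $B(\rho_iH)\le2\Sigma$ for $i=\lceil4/c_0\rceil$. One more application of (12) proves the proposition with $\rho=\rho_{i+1}$. ∎

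### 5.6. Supremum-norm convergence rate

Let $f_0\in\mathcal H^\alpha_M$. Then $|\mu_i-\mu_j|\le M(|i-j|/n)^\alpha$, and
$$\max_i|f_i-\mu_i|\le\|f-f_0\|_\infty\le\max_i|f_i-\mu_i|+Mn^{-\alpha}.\tag{14}$$
Put $H_n=L/\varepsilon_n^2$, so that $(H_n/n)^\alpha=\varepsilon_n$. Given $\delta$, condition (8) holds with $H=\lfloor\min(1,\delta/M^2)H_n\rfloor$. The constant $c_0$ can be chosen uniformly over $\alpha\in[\alpha_1,1]$.

Suppose that $1\le x\le H_n$ and $N_x=0$. Then each index lies in an interval of size $\lfloor x\rfloor+1$ within its leaf. By (6) and (14),
$$\|f-f_0\|_\infty\le(C_2+2M)\sqrt{L/x}\qquad\text{on }\mathcal E\cap\{N_x=0\}.\tag{15}$$

Proposition 1 gives
$$B(\rho H)\le n^{\eta+o(1)}\Big(n^{\frac{(1-\gamma)_+-\alpha}{2\alpha+1}}+n^{-\frac1{4\alpha+2}}\Big).$$
Since $\alpha_1>(1-\gamma)_+$, this tends to zero uniformly when $\eta$ is small. Theorem 1 follows from (11), Markov's inequality and (15) with $x=\rho H$. ∎

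## 6. Proof of Theorem 2

### 6.1. Upper bounds

Taking $|J|=1$ in (6) gives the bound $C\sqrt L$. This settles the cases with $\beta\le0$.

Let $\beta>0$, and choose $H$ as in Section 5.6. Then $K^{1-\gamma}/H=n^{-\beta+o(1)}$. For small $\eta$, the number $x=n^{2\beta-4\eta}$ lies in $[1,\rho H]$, and Proposition 1 gives $B(x)\to0$. By (15), the error is at most $n^{-\beta+3\eta}$ with posterior probability tending to one. As $\eta$ is arbitrary, and $\beta=\alpha/(2\alpha+1)$ in regime (i), the upper bounds follow.

### 6.2. Leaves that are cheap to split

Take $\delta,\rho$ from Proposition 1 with $\eta=c_0/8$. Call a leaf $I$ *usable* if it has a left neighbour, both leaves have size greater than $\rho H$, and $p_{d(I)}\ge K^{-\gamma}L^{-C_4}$.

**Lemma 6.** *Assume (8), and suppose that on $\mathcal E$ all leaves have size at most $3HL$. Let $\mathcal R\subset\mathcal E$ be the set of configurations with $N_{\rho H}\le Kn^{-c_0/4}$ and at least $K/(7L^2)$ usable leaves. If $C_4$ is large, then $E_0\Pi[\mathcal R^c\mid Y]\le n^{-c}$ for some $c>0$.*

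*Proof.* Proposition 1 gives $B(\rho H)\le2Kn^{-3c_0/8}$, so the bound on $N_{\rho H}$ follows from Markov's inequality. Condition on a knot set $S$ that satisfies this bound and whose cells have size at most $3HL$. The number $k$ of leaves lies between $K/(3L)$ and $2K/\rho$.

Suppose that $\gamma>0$. For an internal node $J$, the number $|J|-1$ is at least the size of the leaf just to the left of its knot. Every tree with knot set $S$ therefore satisfies
$$\Pi(T)\le(\rho H)^{-(k-1-N_{\rho H})}\,\Gamma^{-\sum_Jd(J)}\le(C/H)^{k-1}\,\Gamma^{-\sum_Jd(J)},$$
where the sums are over internal nodes.

There is a tree $T_0$ with knot set $S$ and depth $d_0=\lceil\log_2k\rceil$. The sizes of its internal nodes sum to at most $nd_0$, so their geometric mean is at most $CHL^2$. Hence
$$\Pi(T_0)\ge\big(L^{-C}\Gamma^{-d_0}/H\big)^{k-1}.$$

At most $4^k$ trees have knot set $S$. So, with conditional probability at least $1-e^{-k}$, the mean depth of the internal nodes is at most $d_0+C\log L$. The mean depth $\bar d$ of the leaves exceeds it by at most $2$. By Markov's inequality, a fraction at least $1/(\bar d+1)\ge1/(2L)$ of the leaves have depth at most $\bar d+1$. These leaves satisfy $p_{d(I)}\ge K^{-\gamma}L^{-C_4}$.

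If $\gamma=0$, all leaves satisfy this last inequality on $\mathcal E$, since $d(T)\le D$. In both cases there are at least $k/(2L)-2N_{\rho H}-1\ge K/(7L^2)$ usable leaves. ∎

On $\mathcal R$, splitting a usable leaf at a prescribed knot multiplies the prior probability of the tree by at least
$$K^{-\gamma}H^{-1}L^{-C}.\tag{16}$$

### 6.3. Lower bounds below the threshold

Let $\alpha+\gamma<1$, so that $\alpha<1$. Take the Takagi–Landsberg function
$$f_0(x)=c\sum_{j\ge0}2^{-j\alpha}\operatorname{dist}(2^jx,\mathbb Z).$$
It belongs to $\mathcal H^\alpha_M$ for small $c>0$, because $\sum_j2^{-j\alpha}\min(1,2^jy)\le Cy^\alpha$. On a dyadic interval of length $2^{-j}$, its midpoint value exceeds the average of its endpoint values by $c2^{-j\alpha}/2$. Its oscillation on any interval of length $y$ is therefore at least $c'y^\alpha$.

Choose $H\asymp H_n$ as in Section 5.6. By (6), $f_0$ has oscillation $O(\varepsilon_n)$ on any leaf of size greater than $H_n$. Hence all leaves have size $O(H_n)$ on $\mathcal E$, and Lemma 6 applies.

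Let $\zeta>0$ be such that $x=\lceil\zeta^{-2}\rceil\le\rho H$, and put
$$\mathcal S=\mathcal R\cap\Big\{\max_i|f_i-\mu_i|\le\zeta\Big\}.\tag{17}$$
Given a configuration in $\mathcal S$, choose a usable leaf $I$ and an integer $1\le a\le x$. Split off the first $a$ points of $I$, and give them a height $\theta'\in(\theta_I+2\zeta,\theta_I+3\zeta]$. The rest of $I$ keeps its height.

The new leaf is the only one on which the error exceeds $\zeta$. The new configuration thus determines the old one and all the choices made.

On $\mathcal A$, the log-likelihood decreases by at most $15\zeta\sqrt{xL}+8x\zeta^2$. The prior density of $\theta'$ is at least $ce^{-C\zeta^2}$. Using (16), we sum over $I$ and $a$ and integrate over $\theta'$. The new configurations have total posterior mass at most one, so on $\mathcal A$
$$\Pi[\mathcal S\mid Y]\le\frac{L^CH}{K^{1-\gamma}x\zeta}\,e^{C(\zeta\sqrt{xL}+x\zeta^2)}=\frac{n^{\beta+o(1)}}{x\zeta}\,e^{C(\zeta\sqrt{xL}+x\zeta^2)}.$$

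In regime (ii), we may assume that $\beta+\eta<\alpha/(2\alpha+1)$. Taking $\zeta=n^{-\beta-\eta}$, the bound becomes $n^{-\eta+o(1)}$.

In regime (iii), take $\zeta=c\sqrt L$, so that $x=1$. The bound becomes $n^{\beta+C(c+c^2)+o(1)}$. As $\beta<0$, it tends to zero for small $c$.

Lemma 6 and (14) now give the lower bounds in both regimes.

### 6.4. Lower bound at the threshold

Let $\alpha+\gamma=1$. The preceding count is now critical. We tip it with a signal carrying many faint bumps, and show that the posterior isolates bumps on which the noise is unusually large.

*The signal.* Put
$$a=\lfloor H_nL^{-1/5}\rfloor,\qquad s=a\lceil L^9\rceil,\qquad H=\lceil sL^{1/2}\rceil,\qquad\Delta=\tfrac M4\varepsilon_nL^{-1/5}.$$
The *sites* are the intervals $(v,v+a]$ for $v=s,2s,\dots,Qs$, where $Q=\lfloor n/s\rfloor-1\asymp KL^{1/2}$.

Let $h$ be a sum of trapezoids, one for each site. The trapezoid at $v$ equals $\Delta$ on $[(v-a)/n,(v+2a)/n]$ and falls linearly to zero over a distance $a/n$ on each side. Set
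$$f_0=\nu+h,\qquad\nu(x)=H^{-3/2}\operatorname{dist}(nx,2HL\,\mathbb Z).$$
The $\alpha$-Hölder constant of $h$ is at most $\Delta(n/a)^\alpha\le M/2$. That of $\nu$ is at most $LH^{-1/2}/\varepsilon_n=o(1)$. Both functions tend to zero uniformly, so $f_0\in\mathcal H^\alpha_M$ for large $n$.

Write $\mu=\nu+h$ also for the corresponding vectors. We have $a\Delta^2\asymp L^{2/5}$. On an interval $V$ with $|V|\le H$, the vector $\nu$ varies by at most $H^{-1/2}$, and $\|h\|_V^2=O(L^{9/10})$. So (8) holds for large $n$.

A leaf of size greater than $3HL$ would contain two intervals of size $H$ on which the means of $\mu$ differ by $(1-o(1))LH^{-1/2}$. This contradicts (6), so Lemma 6 applies. Inequality (6) also gives, on $\mathcal E$,
$$|\theta_I-\nu_i|\le C\sqrt{L/H}\qquad\text{whenever }i\in I\text{ and }|I|>\rho H.\tag{18}$$

Call a site *clear* if $|f|\le2LH^{-1/2}$ on it. By (18), on $\mathcal E$ a site is clear unless it meets a leaf of size at most $\rho H$. Each such leaf meets $O(L^{1/2})$ sites. If $A$ is a uniformly chosen site, independent of $Y\sim P_0$, Lemma 6 therefore gives
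$$E\,\Pi[A\text{ is not clear}\mid Y]\le n^{-c}.\tag{19}$$

Call the site $(v,v+a]$ *active* if $u\le v<u+s$ for the left endpoint $u$ of some usable leaf. Distinct usable leaves give distinct active sites. On $\mathcal R$, the fraction of active sites is thus at least $cL^{-5/2}$.

*Planting large noise values.* Put
$$t_*=\sqrt{2\log Q},\qquad t=t_*-L^{1/10},\qquad\tau=t/\sqrt a\asymp\varepsilon_nL^{1/10},\qquad N=\lceil L^3\rceil.$$
Let $Y^0=\mu+\xi\sim P_0$, let $A^1,\dots,A^N$ be independent uniform sites, and set
$$Y=Y^0+\tau\sum_{j=1}^N1_{A^j}.$$

We show that the law of $Y$ is close to $P_0$, by the standard truncated second moment argument (see [8]). With one planted site, the likelihood ratio is $Q^{-1}\sum_ve^{tZ_v-t^2/2}$, where the $Z_v$ are independent standard Gaussians under $P_0$. The part of this sum with $Z_v>t_*$ has mean at most $e^{-(t_*-t)^2/2}$. The remaining part has variance at most $Q^{-1}e^{tt_*-t^2/2}=e^{-(t_*-t)^2/2}$.

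One planting therefore changes $P_0$ by at most $2e^{-L^{1/5}/4}$ in total variation. Planting is a Markov kernel, so up to $N$ plantings change it by at most $2Ne^{-L^{1/5}/4}=o(1/N)$.

Define $\mathcal S$ by (17) with $\zeta=\varepsilon_nL^{1/11}$. By Lemma 6 and (14), it suffices to show that $\Pi[\mathcal S\mid Y]\to0$ in probability under the planted law. Adding $\tau1_{A^j}$ to the data tilts the posterior by $e^{\Phi_j}$, where $\Phi_j=\tau\sum_{i\in A^j}f_i$. If $A^j$ is clear, then
$$|\Phi_j|\le2tL\sqrt{a/H}=o(1/N).\tag{20}$$
We cover $\mathcal S$ by three sets.

*Case 1: some planted site is not clear.* The vector $Y^{(j)}=Y-\tau1_{A^j}$ is independent of $A^j$, and its law is within $o(1/N)$ of $P_0$. By (19), with probability $1-o(1/N)$,
$$\Pi[A^j\text{ is not clear}\mid Y^{(j)}]\le n^{-c/2}.$$
In that event, (20) gives $\Pi[e^{\Phi_j}\mid Y^{(j)}]\ge1/2$. On $\mathcal S$ we have $|\Phi_j|\le2a\tau\zeta=o(L)$. Hence
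$$\Pi[\mathcal S,\ A^j\text{ is not clear}\mid Y]\le n^{-c/2+o(1)}.$$
The sum over $j\le N$ tends to zero.

*Case 2: all planted sites are clear and none is active.* By (19), with probability tending to one, $\Pi[\text{all }A^j\text{ are clear}\mid Y^0]\ge1/2$. By (20), the posterior mass of the present case given $Y$ is then at most
$$3\,\Pi[\mathcal R,\text{ no }A^j\text{ is active}\mid Y^0].$$
The sites are independent of $Y^0$, so this has expectation at most $3(1-cL^{-5/2})^N\to0$.

*Case 3: some planted site is active.* With probability tending to one, the planted sites are more than $2s$ apart, and each planted site $(v,v+a]$ satisfies
$$\max_{J\subset(v-s,v]}\Big|\sum_{i\in J}\xi_i\Big|\le L^{1/10}\sqrt s,\qquad\max_{J\subset(v-a,v+2a]}\Big|\sum_{i\in J}\xi_i\Big|\le L^{1/10}\sqrt a,$$
where the maxima are over intervals. This follows from $N^2/Q\to0$ and the maximal inequality for Gaussian partial sums. We work on this event.

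Fix a planted site $A=(v,v+a]$ and a configuration in $\mathcal S$ for which it is active. Let $I$ be the corresponding usable leaf, $u$ its left endpoint and $I_-$ its left neighbour. Put $w=\lceil a/L\rceil$. We make two changes.

First, move the knot $u$ to $u'=u+w\lfloor(v-u)/w\rfloor\in(v-w,v]$, keeping the tree structure and the heights. At most $D$ internal nodes grow. Each has size greater than $\rho H$ and grows by at most $s$, so the prior is multiplied by at least $e^{-O(L^{1/2})}$. The log-likelihood changes by
$$(\theta_{I_-}-\theta_I)\sum_{i\in(u,u']}\Big(Y_i-\frac{\theta_{I_-}+\theta_I}2\Big).$$
By (18), the absolute value of this change is at most
$$C\sqrt{L/H}\,\big(s\sqrt{L/H}+a\Delta+L^{1/10}\sqrt s\big)=O(L^{1/2}).$$

Second, split the shortened leaf $I$ at one of the $w$ points $v'\in[v+a,v+a+w)$. Give the new leaf $A'=(u',v']$ a height $\theta'\in[\tau,\tau+a^{-1/2}]$. We have
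$$\frac{|A'|}a=1+O(1/L),\quad\sqrt a\,\theta'=t+O(1),\quad\sqrt a\,\theta_I=o(1),\quad\frac1{\sqrt a}\sum_{i\in A'}Y_i=t+\sqrt a\Delta+O(L^{1/10}).$$
The log-likelihood therefore increases by
$$(\theta'-\theta_I)\sum_{i\in A'}Y_i-\frac{|A'|}2(\theta'^2-\theta_I^2)=\frac{t^2}2+t\sqrt a\Delta+O(L^{3/5})\ \ge\ \log Q+cL^{7/10}.$$

In the new configuration, $A'$ is the leaf containing $A$. So the new configuration determines $u'$, $v'$ and $\theta'$. It determines the old one up to the choice of $u$, for which there are at most $s/w+1=L^{O(1)}$ possibilities. Using (16), summing over $v'$ and integrating over $\theta'$, we obtain
$$\Pi[\mathcal S,\ A\text{ is active}\mid Y]\cdot K^{-\gamma}H^{-1}\,w\,a^{-1/2}\,Q\ e^{cL^{7/10}-O(L^{1/2})}\le1 .$$

Up to powers of $L$, the product $K^{-\gamma}H^{-1}wa^{-1/2}Q$ equals $K^{1-\gamma}H^{-1/2}$. Since $1-\gamma=\alpha$ and $(n/H_n)^\alpha H_n^{-1/2}=L^{-1/2}$, it is at least $L^{-C}$. The posterior probability above is thus at most $e^{-c'L^{7/10}}$. The sum over the $N$ planted sites tends to zero, which completes the proof of Theorem 2. ∎

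## 7. Proof of Theorem 3

Take $H$ and $\rho$ as in Section 5.6, and let $\mathcal S=\mathcal E\cap\{N_{\rho H}=0\}$. That section shows that $E_0\Pi[\mathcal S^c\mid Y]\to0$ uniformly, and that $\|f-f_0\|_\infty\le C_5\varepsilon_n$ on $\mathcal S$ for a constant $C_5$. With probability tending to one, we therefore have
$$\|\hat f-f_0\|_\infty\le C_5\varepsilon_n,\qquad R_n\le2C_5\varepsilon_n .$$
To bound $R_n$ from below, we show that posterior draws have large jumps whose locations are uncertain.

Let $j$ be the largest integer with $\epsilon_02^{-j\alpha}\ge3C_5\varepsilon_n$. For large $n$ we have $j\ge j_0$ and $n2^{-j}=O(H)$. By self-similarity, $f_0$ has oscillation at least $3C_5\varepsilon_n$ on some interval of length $2^{-j}$. On this interval, every $f$ from $\mathcal S$ has oscillation at least $C_5\varepsilon_n$ and has $O(1)$ knots. So every such $f$ has a jump larger than $4c\varepsilon_n$, for a constant $c>0$.

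Suppose that $f$ and $f'$ from $\mathcal S$ are both within $c\varepsilon_n$ of $\hat f$. Then $\|f-f'\|_\infty\le2c\varepsilon_n$, so $f'$ has a knot at the location of that jump of $f$. Let $\mathcal S_u$ be the set of configurations in $\mathcal S$ with a knot at $u$. We conclude that
$$\Pi\big[\mathcal S,\ \|f-\hat f\|_\infty\le c\varepsilon_n\mid Y\big]\le\max_u\Pi[\mathcal S_u\mid Y].$$

Given a configuration in $\mathcal S_u$, move the knot $u$ to $u+i$, where $1\le i\le\lfloor L\rfloor$, and keep everything else. The prior is multiplied by at least $(1+2L/(\rho H))^{-D}=1-o(1)$. On the indices concerned, both adjacent heights are within $O(\varepsilon_n)$ of $\mu$. So on $\mathcal A$ the log-likelihood changes by $O(L\varepsilon_n)=o(1)$.

These $\lfloor L\rfloor$ maps are injective. Their images are disjoint, since all leaves have size greater than $\rho H>2L$. Hence $\max_u\Pi[\mathcal S_u\mid Y]\le2/L$ on $\mathcal A$.

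It follows that $\Pi[\|f-\hat f\|_\infty\le c\varepsilon_n\mid Y]\to0$ in probability, uniformly in $\alpha$ and $f_0$. Thus $R_n\ge c\varepsilon_n$ with probability tending to one, and the coverage statement holds with $v_0=C_5/c$. ∎
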